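\documentclass[aps,prl,twocolumn,amsmath,amssymb,10pt]{revtex4-2}
\usepackage{bm,physics}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pp}{\Psi_{\rm p}}

\begin{document}

\title{Optimal Multiparameter Sensing with a Single Twisted Qudit Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twisting echo lets one qudit ensemble estimate several fields beyond the standard quantum limit.
Here, we prove that collective twisting can approach the best sensitivity allowed by any probe and measurement.
For every unitary task on $N$ sensors with $d$ levels, an echo built from twists and global pulses, followed by population counting in one fixed basis, attains the optimal coefficient of $1/N^2$ to any prescribed accuracy.
The number of segments is independent of $N$, and the duration $O(\ln N/\chi N)$ at pair coupling $\chi$ has the optimal order.
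Up to $d^2-1$ parameters can be estimated together, although a single pure sensor has only $d-1$ compatible channels.
For compatible $k$-parameter tasks, we also give an explicit adiabatic two-body ramp, valid on any connected interaction graph, that multiplies the product-state covariance matrix by $k/(N+k-1)$.
For two-component qutrit magnetometry this is optimal at every $N$.
The gain is $18.1~\mathrm{dB}$ at $N=128$, compared with $13~\mathrm{dB}$ for the recently proposed single-twist echo.
\end{abstract}

\maketitle

\textit{Introduction}: Entanglement can lower estimation variances from the standard quantum limit (SQL), of order $1/N$, to order $1/N^2$ \cite{Pezze}.
With several parameters, one must both prepare a state that is sensitive to all of them and extract their values from one measurement record.
Two rotation angles have been estimated jointly below the SQL in a spin-1 condensate \cite{Cao}.

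Lin, Qu, Zu, and Zhang recently developed a general construction for a single qudit ensemble \cite{Lin}.
It squeezes at most $d-1$ weakly compatible channels around a product reference.
For qutrits, their simulations give gain exponents of $0.88$ for the collective responses and $0.94$ for the quantum bound.
An echo with a six-outcome local measurement gains $13~\mathrm{dB}$ at $N=128$.
These results leave open whether such an ensemble can reach the ultimate sensitivity.

Related work follows two routes.
The first studies optimal precision.
Ultimate bounds are known for vector magnetometry \cite{Vector}, and twisting circuits have been optimized numerically for Bayesian vector sensing \cite{Kaub}.
Liu \textit{et al.} showed that the quantum Fisher information matrix (QFIM) becomes a classical covariance at order $N^2$ and is then attainable for pure probes \cite{Liu}.
Their explicit circuit treats commuting generators and addresses an individual atom.
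The second route studies speed.
Building on Yin's twisting protocol \cite{Yin}, Shou \textit{et al.} proved that qubit Greenberger-Horne-Zeilinger encoding is possible in time $O(\ln N/N)$ \cite{Shou}.

Here, we obtain optimal precision and optimal time scaling together, for arbitrary noncommuting generators and with global controls only.
We first identify the ultimate sensitivity and remove the readout noise of Ref.~\cite{Lin}.
We then solve its twisting dynamics at large $N$ and use the solution to build an asymptotically optimal sequence for every task.
Finally, a dark-state ramp gives the exact qutrit optimum at finite $N$.
The End Matter proves the two constructions, using estimates derived in Secs.~S1--S3 of the Supplemental Material.

\textit{The ultimate sensitivity of a task}:
Let $\lambda_1,\dots,\lambda_k$ be linearly independent traceless Hermitian operators on one qudit, so that $k\le d^2-1$.
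The ensemble is interrogated once by
\begin{equation}
 U_{\bm\theta}=e^{-i\sum_\alpha\theta_\alpha\Lambda_\alpha},\qquad
 \Lambda_\alpha=\sum_{j=1}^N\lambda_\alpha^{(j)}.
\end{equation}
As in Ref.~\cite{Lin}, $\Gamma$ is the covariance per preparation of a locally unbiased estimator at $\bm\theta=0$.
It obeys $\Gamma\succeq F_Q^{-1}$, where $F_Q$ is the QFIM.

For a probability distribution $\mu$ over pure single-site states $\phi$, let $\Sigma_\mu$ be the classical covariance matrix of the $k$ numbers $\langle\lambda_\alpha\rangle_\phi$.
Every probe, including mixed and ancilla-assisted ones, satisfies
\begin{equation}
 F_Q\preceq4N^2\Sigma_\mu+cN\,\mathbb I
 \label{converse}
\end{equation}
for some $\mu$, where $c$ depends only on the task (Sec.~S1).
This is a de Finetti version of the classical picture of Ref.~\cite{Liu}.
It implies
\begin{equation}
 \liminf_{N\to\infty}N^2\Tr\Gamma\ge C_*\equiv\min_\mu\Tr[(4\Sigma_\mu)^{-1}].
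 \label{cstar}
\end{equation}
For $k$ field components acting on spin $s$, we have $\Tr\Sigma_\mu\le s^2$.
Coherent states along both directions of each axis give $\Sigma_\mu=s^2\mathbb I/k$, so $C_*=k^2/(4s^2)$.

The prototype of Ref.~\cite{Lin} has $s=1$ and generators $s_x,s_y$.
Its reference $\ket0=\ket{m_z=0}$ gives $\Gamma_{\rm SQL}=\mathbb I_2/(4N)$, and its normalized cost is $\xi^2=2N\Tr\Gamma$.
For this task, $S_x^2+S_y^2\le N(N+1)$ gives the finite-size bound
\begin{equation}
 \xi^2\ge2/(N+1).
 \label{qutritbound}
\end{equation}

\textit{A fixed local readout without added noise}:
Choose a basis $\ket0,\dots,\ket{d-1}$ and set $\ket{\Pp}=\ket0^{\otimes N}$.
The channel quadratures are $X_\beta=\ketbra{0}{\beta}+\ketbra{\beta}{0}$ and $Y_\beta=-i\ketbra{0}{\beta}+i\ketbra{\beta}{0}$, with collective sums $\mathcal X_\beta$ and $\mathcal Y_\beta$.
For the qutrit, $\ket1=s_x\ket0$ and $\ket2=s_y\ket0$, so $X_1=s_x$ and $X_2=s_y$.
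An echo \cite{Davis} with preparation $U$ produces $U^\dagger U_{\bm\theta}U\ket{\Pp}$.
We read it out with commuting observables $\mathcal M_1,\dots,\mathcal M_k$ that satisfy
\begin{equation}
 \mathcal M_\beta\ket{\Pp}=i\ket{D_\beta},
 \label{M}
\end{equation}
where $\Pp,D_1,\dots,D_k$ are orthonormal.

For $k\le d-1$, choose real scores $y_\beta(m)$, $m=0,\dots,k$, such that the rows $(1,y_1(m),\dots,y_k(m))/\sqrt{k+1}$ form an orthogonal matrix.
Measure every qudit in the basis containing
\begin{equation}
 \ket{e_m}=\frac{\ket0+i\sum_\beta y_\beta(m)\ket\beta}{\sqrt{k+1}},
 \label{basis}
\end{equation}
a type of basis familiar from pure-state estimation \cite{Matsumoto}.
From the populations $N_m$, form $\mathcal M_\beta=N^{-1/2}\sum_my_\beta(m)N_m$.
Since $\sum_my_\beta(m)\ket{e_m}\braket{e_m}{0}=i\ket\beta$, Eq.~\eqref{M} holds with $D_\beta$ the symmetric state that has one qudit in level $\beta$.
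For the qutrit, $(y_1,y_2)=\sqrt2(\cos\frac{2\pi m}3,\sin\frac{2\pi m}3)$.

For $k\ge d$ and $N\ge k$, measure $Y_1$ on every site.
Set $\mathcal M_\beta=p_\beta(\mathcal Y_1)$, where $p_\beta$ is the degree-$\beta$ orthonormal polynomial for the binomial distribution of $\mathcal Y_1$ in $\Pp$.
The operator $\mathcal Y_1$ changes the population $n_1$ of level $1$ by one.
Gram-Schmidt orthogonalization therefore gives Eq.~\eqref{M} with the Dicke states $\ket{D_\beta}=i^{\beta-1}\ket{n_1=\beta}$.

In both cases the $\mathcal M_\beta$ have zero mean and unit covariance at $\bm\theta=0$.
Their slope matrix $G$ and the covariance of the estimator $G^{-1}\bm{\mathcal M}$ are
\begin{equation}
 G_{\beta\alpha}=-2\operatorname{Re}\bra{D_\beta}U^\dagger\Lambda_\alpha U\ket{\Pp},\quad
 \Gamma=(G^TG)^{-1}.
 \label{slope}
\end{equation}
For the qutrit, $\sqrt N\mathcal M_\beta$ has the same slopes as the readout of Ref.~\cite{Lin}, but covariance $N\mathbb I_2$ instead of $2N\mathbb I_2$.
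The estimation covariance is thus halved for every $U$ and $N$, without auxiliary levels.

\textit{Exact scaling of a single twist}:
Consider the qutrit interaction $\chi\sum_{\beta=1,2}\{\mathcal X_\beta,\mathcal Y_\beta\}$ of Ref.~\cite{Lin}, applied for the time
\begin{equation}
 t_\zeta=\frac{\ln(2N\zeta)}{8\chi N},\qquad\zeta>0.
 \label{time}
\end{equation}
Let $z=1/\zeta$ and $I=\int_0^\infty e^{-u}(1+\zeta u)^{-1}du$.
For $\xi_Q^2=2N\Tr F_Q^{-1}$ and for the echo with readout \eqref{basis}, Sec.~S2 proves
\begin{equation}
 N\xi_Q^2\to\frac1{2[(1+z)I-z]},\quad
 N\xi^2\to\frac1{2z(1-I)^2}.
 \label{single}
\end{equation}
Together with Eq.~\eqref{qutritbound}, this shows that both optimized exponents are exactly $1$.
Matched large-$N$ solutions of this kind were obtained for spin-$1/2$ twisting in Ref.~\cite{Duha}. Our construction needs the operator convergence proved in Sec.~S2.

At $\zeta=1$, $I\simeq0.596$ and the two limits are $2.6$ and $3.1$.
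The six-outcome readout doubles the second to $6.1$.
At $N=128$, the constants $2.6$ and $6.1$ correspond to $16.9$ and $13.2~\mathrm{dB}$, in agreement with the $17$ and $13~\mathrm{dB}$ simulated in Ref.~\cite{Lin}.
For every $\zeta$, both limits exceed the value $2$ in Eq.~\eqref{qutritbound}.

\textit{Optimal sensing with a sequence of twists}:
We allow instantaneous global pulses $u^{\otimes N}$, the two-axis twists $\pm\chi\{\mathcal X_1,\mathcal Y_1\}$, and the one-axis twists $\pm\chi n_1^2$ \cite{KU}.
Our main result is the following.

\emph{Fix a task, a distribution $\mu$ with $\Sigma_\mu\succ0$, and $\epsilon>0$.
There are preparations $U_N$ with an $N$-independent number of these controls and total duration $O(\ln N/\chi N)$, such that the echo with the fixed readout above satisfies}
\begin{equation}
 \lim_{N\to\infty}N^2\Gamma\preceq(1+\epsilon)(4\Sigma_\mu)^{-1}.
 \label{main}
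\end{equation}
This matches Eq.~\eqref{converse} at the level of matrices.
Hence $C_*$ is approached arbitrarily closely, as is the optimum for any positive definite weighting of the parameters.
The duration has the optimal order: with pair couplings $O(\chi)$, no preparation from a product state gives $\Gamma=O(N^{-2})$ in time $o(\ln N/\chi N)$ (Sec.~S1).

The construction uses twisting in three ways.
First, a two-axis twist stretches the microscopic fluctuation $q$ of $\Pp$ into a macroscopic curve of single-site states $\phi(q)$.
Second, one-axis twists bend this curve through the support of $\mu$.
All the $\Lambda_\alpha/N$ then act as functions of the same variable $q$, so they commute in the limit.
Third, a weak pulse between a twist and its inverse applies a nonlinear potential to $q$.
Such kicks set the weights of the branches and convert each signal into the states $D_\beta$.

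No single-site compatibility condition is needed.
The bound $k\le d-1$ of Ref.~\cite{Lin} concerns the tangents at one pure reference, whereas this probe occupies several.
For example, three-component magnetometry approaches $\Tr\Gamma=9/(4s^2N^2)$ for every spin $s$, including qubits and qutrits.

\textit{The finite-size optimum from a dark-state ramp}:
For the qutrit task, let $\ket{\omega_\tau}=\ket{11}+\ket{22}-\tau\ket{00}$ and
\begin{equation}
 H(\tau)=\sum_{i<j}J_{ij}\bigl(2\ketbra{\omega_\tau}{\omega_\tau}+1-\mathsf S\bigr)_{ij},
 \label{ramp}
\end{equation}
where $\mathsf S$ swaps two sites.
The couplings $J_{ij}\ge0$ need only form a connected graph.
The state $\Pp$ has zero energy at $\tau=0$.
Raising $\tau$ slowly to $1$ carries it to $\ket{S=N,S_z=0}$, the spin-1 Dicke state targeted in condensate experiments \cite{Zou}.
The same ramp carries each $D_\beta$ to the normalized vector $\mathcal X_\beta\ket{S=N,S_z=0}$.
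The echo therefore delivers the whole first-order signal to the measured populations.

The End Matter extends the ramp to every weakly compatible task.
For all $N\ge2$, its adiabatic limit gives
\begin{equation}
 \Gamma=\frac{k}{N+k-1}\,\Gamma_{\rm SQL}.
 \label{exact}
\end{equation}
For the qutrit this saturates Eq.~\eqref{qutritbound}, with a gain of $10\log_{10}(129/2)=18.1~\mathrm{dB}$ at $N=128$.
That exceeds even the $17~\mathrm{dB}$ quantum bound of the probe in Ref.~\cite{Lin}.
For $J_{ij}=\chi$, a ramp of duration $T$ has relative error $O(\ln^2N/\chi T)$.
Polynomial time suffices for nearest-neighbor or power-law couplings, and Eq.~\eqref{exact} does not depend on their range.
By comparison, the exponent fitted for the XY quench of Ref.~\cite{Lin} falls toward zero as the range shortens.

\textit{Conclusion and discussion}:
Collective twisting and one fixed population measurement reach the ultimate large-$N$ sensitivity of every unitary qudit task, to arbitrary accuracy and in a time of optimal order.
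For qutrit magnetometry, an explicit ramp reaches the optimum at every size.

These results concern local estimation with noiseless controls and one parallel interrogation.
They use interaction-based readout and do not determine the best echo-free Wineland parameter.
We have not bounded the number of segments in Eq.~\eqref{main} as a function of $\epsilon$, or the rate of convergence in $N$.
The ramp has explicit error bounds, but it is slower than a twist and needs couplings other than native XY exchange.
Short sequences at moderate $N$ and the effect of decoherence remain to be studied.

\appendix
\section{End Matter: optimal sequences for general tasks}

Describe symmetric states by bosons $a$ for level $0$ and $b_\beta$ for level $\beta$, with $n_0=a^\dagger a$ and $n=\sum_\beta b_\beta^\dagger b_\beta$.
We identify them with the subspace $n\le N$ of the Fock space $\mathcal F$ of the $d-1$ modes $b_\beta$.
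Outside this subspace, unitaries act as the identity and observables as zero.
Then $\Pp$ is the vacuum, and the $D_\beta$ are $N$-independent vectors.
Set $q_\beta=(b_\beta+b_\beta^\dagger)/\sqrt2$.

An arrow between operators denotes strong convergence on $\mathcal F$ as $N\to\infty$.
For uniformly bounded operators, it is preserved by products and by continuous functions of self-adjoint operators.
For a single-site operator $h$, write $\bar h=N^{-1}\sum_jh^{(j)}$.
We say that unitaries $V_N$ have \emph{profile} $\phi$, a continuous curve of single-site states, if
\begin{equation}
 V_N^\dagger\bar hV_N\to\langle h\rangle_{\phi(q_1)}\quad\text{for every }h.
 \label{profile}
\end{equation}
Section~S2 proves that $T_\zeta=\exp(-i\chi t_\zeta\{\mathcal X_1,\mathcal Y_1\})$ has profile
\begin{equation}
 \ket{\phi_\zeta(q)}=\frac{\ket0+\sqrt\zeta\,q\ket1}{\sqrt{1+\zeta q^2}}.
 \label{curve}
\end{equation}

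\textit{Step 1: Bending the profile.}
We show that, for any states $\phi_1,\dots,\phi_J$, finitely many one-axis twists applied after $T_1$ give a profile with $\phi(q^{(j)})$ arbitrarily close to $\phi_j$ at distinct points $q^{(j)}$.

Let $n_v$ be the population of a state $\ket v$.
The unitary $O=e^{-i\kappa n_v^2/2N}$ takes two pulses and a time $|\kappa|/(2\chi N)$.
For $h=\ketbra{v}{w}$ with $w\perp v$,
\[
 O^\dagger\bar hO=e^{i\kappa(n_v-1/2)/N}\,\bar h.
\]
If $h$ commutes with $\ketbra{v}{v}$, then $\bar h$ is unchanged.
Hence $OV_N$ has a profile whenever $V_N$ does, obtained pointwise by
\begin{equation}
 \ket\phi\mapsto\exp\bigl(-i\kappa|\langle v|\phi\rangle|^2\ketbra{v}{v}\bigr)\ket\phi.
 \label{bend}
\end{equation}

Choose $q^{(j)}$, and states $\phi_j'$ arbitrarily close to $\phi_j$, so that the $2J$ projectors onto $\phi_{\zeta=1}(q^{(j)})$ and $\phi'_j$ are linearly independent over $\mathbb Q$.
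This is possible because each successive choice excludes only countably many projectors.
Let $\mathcal O$ be the closure of the orbit of the tuple of rays $(\phi_{\zeta=1}(q^{(j)}))_j$ under compositions of the maps \eqref{bend}.
It is invariant under these maps.

Take any tuple $(\psi_j)_j\in\mathcal O$ with rationally independent projectors.
For almost every $v$, the numbers $x_j=|\langle v|\psi_j\rangle|^2$ are rationally independent, since a nonzero Hermitian form vanishes only on a null set.
By Kronecker's theorem, the phases $\kappa x_j$ can approach $\pi$ for one chosen $j$ and $0$ for all others, modulo $2\pi$.
Applying $1-2\ketbra{v}{v}$ to that entry alone therefore keeps the tuple in $\mathcal O$.
By closure this holds for every $v$.
Any two rays are related by such a reflection, so the entry can be replaced by any state.
Replacing the entries one at a time gives $(\phi'_j)_j\in\mathcal O$, as required.

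\textit{Step 2: Control of the fluctuations.}
For Hermitian $h$, $e^{-i\bar h}$ is a global pulse.
Equation~\eqref{curve} gives the kick
\begin{equation}
 T_\zeta^\dagger e^{-i\bar h}T_\zeta\to\exp\bigl[-i\langle h\rangle_{\phi_\zeta(q_1)}\bigr].
 \label{kick}
\end{equation}
Pulses that fix $\ket0$ converge to passive linear transformations of the modes, which can turn $q_1$ into any normalized quadrature.
Let $\mathfrak G$ be the strong closure, within the unitaries on $\mathcal F$, of the group generated by these two kinds of limit.
We show that $\mathfrak G$ contains every unitary, in the spirit of continuous-variable universality and Fourier synthesis of phase gates \cite{CV}.

Let $\mathfrak g$ be the set of bounded self-adjoint $E$ with $e^{-icE}\in\mathfrak G$ for all real $c$.
It is a real vector space by the Trotter formula.
It is also closed under bounded strong limits and under conjugation by $\mathfrak G$.
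By Eq.~\eqref{kick}, it contains $1/(1+\zeta q_1^2)$ and $q_1/(1+\zeta q_1^2)$ for all $\zeta>0$.

The complex span of these functions is that of $(q_1\pm i\zeta^{-1/2})^{-1}$, whose uniform closure is an algebra by partial fractions.
By the Stone-Weierstrass theorem, $\mathfrak g$ contains every real continuous function of $q_1$ that vanishes at infinity.
Removing a cutoff gives $\cos cq_1$ and $\sin cq_1$, and conjugation gives the same functions of every quadrature.

Thus $\mathfrak g$ contains all Hermitian elements of the span of the displacement operators.
This span is an irreducible unital $*$-algebra.
The von Neumann and Kaplansky density theorems then put every bounded self-adjoint operator in $\mathfrak g$.
Every unitary is the exponential of such an operator, which proves the claim.

\textit{Step 3: Matching the signals to the readout.}
By Carath\'eodory's theorem, we may replace $\mu$ by finitely many states $\phi_j$ with weights $\pi_j$, leaving $\Sigma_\mu$ unchanged.
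Let $V_N$ be the sequence from Step 1, with profile $\phi$, and set $g_\alpha=\langle\lambda_\alpha\rangle_{\phi(q_1)}$.
Choose a unit vector $\psi\in\mathcal F$ whose $q_1$ distribution has weight $\pi_j$ in a short interval around $q^{(j)}$.
Then $\Sigma_{\alpha\beta}=\Cov_\psi(g_\alpha,g_\beta)$ is as close to $\Sigma_\mu$ as desired.
Because the $g_\alpha$ commute, the vectors
\begin{equation}
 \psi_\beta=\sum_\alpha(\Sigma^{-1/2})_{\beta\alpha}\bigl(g_\alpha-\langle g_\alpha\rangle_\psi\bigr)\psi
\end{equation}
are orthonormal and orthogonal to $\psi$.
They satisfy $\bra{\psi_\beta}g_\alpha\ket\psi=(\Sigma^{1/2})_{\beta\alpha}$.

Some unitary therefore maps $\Pp$ to $\psi$ and each $D_\beta$ to $\psi_\beta$.
By Step 2, a finite product $W$ of limiting kicks and passive transformations does so to any accuracy $\delta$.
Let $W_N\to W$ be the corresponding physical sequence, and set $U_N=V_NW_N$.
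Equations~\eqref{slope} and \eqref{profile} give
\begin{align}
 G_{\beta\alpha}/N&\to-2\operatorname{Re}\bra{D_\beta}W^\dagger g_\alpha W\ket{\Pp}\nonumber\\
 &=-2(\Sigma^{1/2})_{\beta\alpha}+O(\delta).
\end{align}
Taking $\delta$ and $\|\Sigma-\Sigma_\mu\|$ small proves Eq.~\eqref{main}.
All choices were made independently of $N$.
Each of the finitely many twists lasts $t_\zeta$ or $|\kappa|/(2\chi N)$, which gives the stated duration.

\section{End Matter: exact gain on any connected graph}

Suppose that the task is weakly compatible and has a nonsingular QFIM at a reference $\ket0$.
Equivalently, the tangents $\ket{\nu_\alpha}=(\lambda_\alpha-\langle\lambda_\alpha\rangle_0)\ket0$ have a real positive definite Gram matrix $\Omega$ \cite{Lin}.
Then $\Gamma_{\rm SQL}=(4N\Omega)^{-1}$.
Choose the orthonormal levels $\ket\beta=\sum_\alpha(\Omega^{-1/2})_{\beta\alpha}\ket{\nu_\alpha}$, for which
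\begin{equation}
 \lambda_\alpha=\sum_{\beta=1}^k(\Omega^{1/2})_{\alpha\beta}X_\beta+R_\alpha,\qquad
 [R_\alpha,\ketbra{0}{0}]=0.
 \label{decomp}
\end{equation}
We use Eq.~\eqref{ramp} with $\ket{\omega_\tau}=\sum_{\beta=1}^k\ket{\beta\beta}-\tau\ket{00}$.
It does not populate levels above $k$.
The ramp combines two established ideas: dark-state transfer to Dicke states \cite{Dark}, and protection of the symmetric subspace by exchange interactions, recently applied to multilevel squeezing \cite{Gap}.

\textit{Dark states.}
Every term of $H(\tau)$ is positive.
On a connected graph, a zero-energy state must be symmetric.
The kernel thus consists of the symmetric states annihilated by
\begin{equation}
 A=B-\tau a^2,\qquad B=\sum_{\beta=1}^kb_\beta^2.
\end{equation}
For $\ell=0,1$ and fixed $\beta$, let $\ket{m,\ell}$ be the normalized state $(B^\dagger)^m(b_\beta^\dagger)^\ell\ket{\Pp}$ in $\mathcal F$.
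It has $n=2m+\ell$.
With $\eta=\ell+k/2$, the relation $[B,B^\dagger]=4n+2k$ gives
\begin{equation}
 B^\dagger\ket{m,\ell}=2\sqrt{(m+1)(m+\eta)}\ket{m+1,\ell}.
 \label{ladder}
\end{equation}
Each of these $k+1$ sectors is invariant under $A^\dagger A$.
Each contains exactly one dark state, whose amplitudes obey
\[
 2\sqrt{(m+1)(m+\eta)}\,c_{m+1}=\tau\sqrt{(N-n)(N-n-1)}\,c_m.
\]
Call the normalized solutions with $c_m\ge0$ $\Phi_0(\tau)$ and $\Phi_\beta(\tau)$.
They start at $\Pp$ and $D_\beta$.
Since they are real and unique in their sectors, their derivatives are orthogonal to the whole kernel.
Section~S3 then shows that the ramp follows them with no mixing and no phase.

\textit{Signal slopes.}
Let $\Pi$ project onto levels $0,\dots,k$, and let $\mathcal L_{\beta\gamma}$ be the collective sum of $i(\ketbra{\beta}{\gamma}-\ketbra{\gamma}{\beta})$.
Expanding the one-site and two-site terms gives
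\begin{align}
 \sum_\beta\mathcal X_\beta^2&+\sum_{1\le\beta<\gamma\le k}\mathcal L_{\beta\gamma}^2
 =k\sum_j\Pi^{(j)}\nonumber\\
 &+\sum_{i\ne j}\bigl[(\Pi\otimes\Pi)\mathsf S-\ketbra{\omega_1}{\omega_1}\bigr]_{ij}.
 \label{casimir}
\end{align}
The state $\Phi_0(1)$ is symmetric, dark, and annihilated by every $\mathcal L_{\beta\gamma}$.
By symmetry among the channels,
\[
 \|\mathcal X_\beta\Phi_0(1)\|^2=N(N+k-1)/k\equiv\varkappa^2.
\]
Moreover, $[B-a^2,\mathcal X_\beta]=0$.
Hence $\mathcal X_\beta\Phi_0(1)$ is dark, lies in the sector of $\Phi_\beta$, and has nonnegative amplitudes.
It must equal $\varkappa\Phi_\beta(1)$.

The terms $R_\alpha$ conserve $n_0$, whose parity differs between $\Phi_0$ and $\Phi_\beta$.
They therefore drop out of Eq.~\eqref{slope}, leaving $G=-2\varkappa\Omega^{1/2}$.
This proves Eq.~\eqref{exact}.
If the ramp follows each dark state with norm error at most $\delta$, then $G_{\beta\alpha}$ changes by at most $4\delta N\|\lambda_\alpha\|$.
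The relative error of $\Gamma$ is then $O(\delta)$, uniformly in $N$.

\textit{Optimality.}
Equation~\eqref{casimir} also gives $\sum_\beta\mathcal X_\beta^2\le N(N+k-1)$ on the full Hilbert space.
When all $R_\alpha=0$, every probe thus has $\Tr(\Omega^{-1}F_Q)\le4N(N+k-1)$.
The arithmetic-harmonic mean inequality yields
\begin{equation}
 \Tr(\Gamma_{\rm SQL}^{-1}\Gamma)\ge k^2/(N+k-1),
\end{equation}
which Eq.~\eqref{exact} saturates.
The ramp is also optimal for the four-level task of Ref.~\cite{Lin}, where $\lambda_\alpha=\sigma_\alpha\otimes\mathbb I$, $\Omega=\mathbb I_3$, and $\sum_\alpha\Lambda_\alpha^2\le N(N+2)$.
For the spin-2 task of that work, the ramp gives $N^2\Tr\Gamma\to9/8$, whereas Eq.~\eqref{main} approaches $C_*=9/16$.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}

Section S1 proves the lower bounds on variance and time.
Section S2 derives the large-$N$ limit of twisting.
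Section S3 bounds the gap and the error of the ramp.

\section{S1. Bounds on precision and preparation time}

\textit{Precision.}
Every probe obeys $F_Q\preceq4\Cov(\bm\Lambda)$.
This covariance is unchanged if we discard ancillas and average the state over site permutations.
The finite de Finetti theorem \cite{CKMR} states that the two-site marginal of a permutation-invariant $N$-qudit state satisfies
$\|\rho_2-\int\varrho^{\otimes2}dm(\varrho)\|_1\le8d^2/N$
for some probability measure $m$ on density matrices.
For $\lambda=\sum_\alpha v_\alpha\lambda_\alpha$ with real $v_\alpha$, it follows that
\begin{align*}
 \Var\Lambda&=N(N-1)\Tr(\rho_2\,\lambda\otimes\lambda)+N\Tr(\rho_1\lambda^2)-N^2[\Tr(\rho_1\lambda)]^2\\
 &=N^2\Var_m[\Tr(\varrho\lambda)]+O(Nd^2\|\lambda\|^2).
\end{align*}
Decomposing each $\varrho$ into its eigenstates defines $\mu$ and can only increase the classical variance.
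This proves Eq.~\eqref{converse}.
The matrices $\Sigma_\mu$ form a compact set, and the uniform distribution gives a positive definite one.
The minimum $C_*$ therefore exists, and passing to convergent subsequences proves Eq.~\eqref{cstar}.

\textit{Time.}
We use the known link between operator spreading and metrological speed limits \cite{Chu}.
For time-dependent pair terms of norm $O(\chi)$ and arbitrary single-site terms, the Lieb-Robinson bound \cite{LR} gives
\[
 \|[h^{(i)}(t),h'^{(j)}]\|\le c\|h\|\|h'\|\,e^{c\chi Nt}/N,\qquad i\ne j,
\]
with $c$ independent of $N$.
Let $Q_j$ project site $j$ away from its initial state.
Since $1-\ketbra{\Pp}{\Pp}\le\sum_jQ_j$ and $Q_j\Pp=0$,
\[
 \Var\Lambda(t)\le\sum_j\|[Q_j,\Lambda(t)]\|^2\le N\|\lambda\|^2\bigl(2+ce^{c\chi Nt}\bigr)^2.
\]
A QFIM of order $N^2$ therefore requires $t=\Omega(\ln N/\chi N)$.

\section{S2. Large-$N$ limit of collective twisting}

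Twist $K$ channels, with the other modes initially empty.
We need $K=1$ for Eq.~\eqref{curve} and $K=2$ for Eq.~\eqref{single}.
With $B=\sum_{\beta\le K}b_\beta^2$,
\[
 -i\chi\sum_{\beta\le K}\{\mathcal X_\beta,\mathcal Y_\beta\}=2\chi\bigl(B^\dagger a^2-a^{\dagger2}B\bigr).
\]
Write $V(\sigma)$ for the evolution at $\sigma=8\chi Nt$, and let $\sigma_N=\ln(2N\zeta)+o(1)$.
We use the sectors of Eq.~\eqref{ladder}, with $\eta=\ell+K/2$ and $n=2m+\ell$.
Setting $v(n)=n(N-n)/N$, their amplitudes obey
\begin{equation}
 \partial_\sigma c_m=\gamma_{m-1}c_{m-1}-\gamma_mc_{m+1},\qquad
 \gamma_m=\frac{\sqrt{(m+1)(m+\eta)(N-n)(N-n-1)}}{2N},
 \label{chain}
\end{equation}
with $\gamma_m=0$ for $n\ge N-1$.
For $0<n<N$, equivalently,
\begin{equation}
 \gamma_m=\frac{v(n)}4\Bigl[\Bigl(1+\frac{2-\ell}n\Bigr)\Bigl(1+\frac{\ell+K}n\Bigr)\Bigl(1-\frac1{N-n}\Bigr)\Bigr]^{1/2}.
 \label{gamma}
\end{equation}

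In the position representation, a vector $\psi$ in sector $\ell$ is $q_\beta^\ell$ times a radial function.
Absorbing a positive Jacobian identifies the sector unitarily with $L^2(\mathbb R,dy)$, where $y=\ln|\bm q|^2$.
Write $F_\psi(y)$ for this radial amplitude.
The state $\ket{0,\ell}$ has $F_\eta(y)=[\exp(\eta y-e^y)/(\eta-1)!]^{1/2}$.

For a smooth compactly supported $F$, define a vector $J_\sigma F$ in sector $\ell$ by the amplitudes
\begin{equation}
 c(n,\sigma)=\sqrt{\frac2{v(n)}}\;F\Bigl(\ln\frac{2Nn}{N-n}-\sigma\Bigr),\qquad0<n<N,
 \label{ansatz}
\end{equation}
and zero otherwise.
The argument of $F$ has derivative $1/v$ with respect to $n$, and $n$ has spacing $2$.
A Riemann sum therefore gives $\|J_{\sigma_N}F\|\to\|F\|$.

\textit{Step 1: Transport at large occupation.}
Let $\sigma_0\le\sigma\le\sigma_N$, with $\sigma_0$ large.
Constants below may depend on $F$, $\zeta$, and $K$, but not on $N$ or $\sigma_0$.
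Within one lattice step of the support of Eq.~\eqref{ansatz}, $n$ is of order $e^\sigma$ and $N-n$ is of order $N$.
There $\partial_n^jc=O(n^{-j-1/2})$, and Eq.~\eqref{gamma} gives
\[
 \gamma_m+\gamma_{m-1}=v/2+O(1),\qquad\gamma_m-\gamma_{m-1}=v'/2+O(1/n).
\]
Taylor expansion then yields
\begin{align*}
 \gamma_{m-1}c_{m-1}-\gamma_mc_{m+1}
 &=-\frac{\gamma_m+\gamma_{m-1}}2(c_{m+1}-c_{m-1})-\frac{\gamma_m-\gamma_{m-1}}2(c_{m+1}+c_{m-1})\\
 &=-v\,\partial_nc-\tfrac12v'c+O(n^{-3/2}).
\end{align*}
The first two terms equal $\partial_\sigma c$ exactly.
The remainder occupies $O(e^\sigma)$ sites, so its norm is $O(e^{-\sigma})$.
Since $V$ is unitary, integrating this residual gives
\begin{equation}
 \|V(\sigma_N-\sigma_0)J_{\sigma_0}F-J_{\sigma_N}F\|=O(e^{-\sigma_0}).
 \label{transport}
\end{equation}

\textit{Step 2: Matching to the initial squeezing.}
For $r\ge0$, the squeezed state $\psi_r=e^{r(B^\dagger-B)/2}\ket{0,\ell}$ has
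\[
 F_{\psi_r}(y)=F_\eta(y-2r),\qquad
 \langle m,\ell|\psi_r\rangle=\binom{m+\eta-1}{m}^{1/2}\frac{\tanh^mr}{\cosh^\eta r}.
\]
These amplitudes decay geometrically, and $|\gamma_m-\frac12\sqrt{(m+1)(m+\eta)}|=O((m+1)^2/N)$ for all $m$.
Integrating the residual again gives $V(\sigma_0)\psi_r\to\psi_{r+\sigma_0/2}$ at fixed $\sigma_0$.
In the same limit, $J_{\sigma_0}F$ tends to the finitely supported vector $\sqrt{2/n}\,F(\ln2n-\sigma_0)$.

As $\sigma_0\to\infty$, Stirling's formula gives, uniformly on that support,
\[
 \langle m,\ell|\psi_{r+\sigma_0/2}\rangle=\sqrt{2/n}\;F_\eta(\ln2n-\sigma_0-2r)\,[1+o(1)].
\]
The overlap of the two vectors is thus a Riemann sum for $\langle F,F_{\psi_r}\rangle$.
Taking $N\to\infty$ and then $\sigma_0\to\infty$ in Eq.~\eqref{transport} proves
$\langle J_{\sigma_N}F|V(\sigma_N)\psi\rangle\to\langle F,F_\psi\rangle$ for $\psi=\psi_r$.

The radial functions of the $\psi_r$ are $\exp(-e^{-2r}|\bm q|^2/2)$.
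Their span is dense in the sector by uniqueness of the Laplace transform, so the limit holds for every $\psi$ in the sector.
Expanding the squared norm now gives
\begin{equation}
 \lim_{N\to\infty}\|V(\sigma_N)\psi-J_{\sigma_N}F\|=\|F_\psi-F\|.
 \label{match}
\end{equation}

\textit{Step 3: Collective operators.}
On $J_{\sigma_N}F$, the operator $n/N$ multiplies $F$ by $x(y)=\zeta e^y/(1+\zeta e^y)$, up to a norm error $o(1)$.
Also,
\[
 b_\beta^\dagger\ket{m,0}=\sqrt{(2m+K)/K}\ket{m,1},\qquad
 b_\beta\ket{m,0}=\sqrt{2m/K}\ket{m-1,1}.
\]
Since $F$ is smooth, $b_\beta^\dagger a/N$ and $a^\dagger b_\beta/N$ both change the sector from $0$ to $1$ and multiply $F$ by $\sqrt{x(1-x)/K}$, again up to $o(1)$.
Changing the sector at fixed radial amplitude is multiplication by $\sqrt Kq_\beta/|\bm q|$.

All these operators are uniformly bounded.
Apply Eq.~\eqref{match} before and after their action, and let $F\to F_\psi$.
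With $V=V(\sigma_N)$, we obtain on sector $0$
\begin{equation}
 V^\dagger\frac nNV\to\frac{\zeta|\bm q|^2}{1+\zeta|\bm q|^2},\qquad
 V^\dagger\frac{b_\beta^\dagger a}NV,\;V^\dagger\frac{a^\dagger b_\beta}NV\to\frac{\sqrt\zeta\,q_\beta}{1+\zeta|\bm q|^2}.
 \label{ops}
\end{equation}

For $K=1$, the two sectors are the even and odd wave functions.
The same calculation applies from sector $1$ to sector $0$, so Eq.~\eqref{ops} holds on the whole mode.
A fixed number $j$ of excitations in the other modes only replaces $N$ by $N-j$, and $8\chi(N-j)t_\zeta=\ln[2(N-j)\zeta]+o(1)$.
On such states, $\bar h$ is $O(N^{-1/2})$ for every matrix unit $h$ involving a level above $1$.
These states span a dense subspace of $\mathcal F$, which proves Eq.~\eqref{curve}.

\textit{Step 4: The qutrit constants.}
For $K=2$, the variable $u=|\bm q|^2$ has density $e^{-u}$ in the vacuum, and $D_\beta=\sqrt2q_\beta\Pp$.
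Equation~\eqref{ops} gives
\[
 \frac{F_Q}{4N^2}\to\mathbb E\Bigl[\frac{2\zeta u}{(1+\zeta u)^2}\Bigr]\mathbb I_2=2[(1+z)I-z]\,\mathbb I_2,\qquad
 -\frac G{2N}\to\mathbb E\Bigl[\frac{\sqrt{2\zeta}\,u}{1+\zeta u}\Bigr]\mathbb I_2=\sqrt{2z}\,(1-I)\,\mathbb I_2.
\]
Here we used $\mathbb E[(1+\zeta u)^{-2}]=z(1-I)$, from integration by parts.
This proves Eq.~\eqref{single}.
Both limits exceed $2$ because $2\zeta u/(1+\zeta u)^2<1/2$ almost everywhere and $\xi^2\ge\xi_Q^2$.

\section{S3. Gap and adiabatic error of the ramp}

We work in levels $0,\dots,k$, with $0\le\tau\le1$.

\textit{Step 1: Gap for uniform couplings.}
For $J_{ij}=\chi$, the Hamiltonian on symmetric states is $\chi A^\dagger A$.
Its nonzero spectrum is that of $\chi AA^\dagger$ on $N-2$ particles, where $n_0+n=N-2$ and
\[
 AA^\dagger=A^\dagger A+4n+2k+\tau^2(4n_0+2).
\]
Insert the weight $(n+k)^{-1}\le1$ between $A^\dagger$ and $A$.
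Then use $\|x-y\|^2\ge\frac12\|y\|^2-\|x\|^2$ and $B^\dagger B=n(n+k-2)-\sum_{\beta<\gamma}\mathcal L_{\beta\gamma}^2$ to find
\[
 A^\dagger A\ge\frac{\tau^2n_0(n_0-1)}{2(n+k)}-B^\dagger\frac1{n+k}B\ge\frac{\tau^2n_0(n_0-1)}{2(n+k)}-n.
\]
Since $n+k\ge1$ and $n_0(n_0-1)+2(4n_0+2)\ge(n_0+2)^2$,
\begin{equation}
 AA^\dagger\ge3n+2k+\frac{\tau^2(n_0+2)^2}{2(n+k)}
 \ge3n+2k+\tau(n_0+2)-\frac{n+k}2\ge k+N\tau.
 \label{gap}
\end{equation}
The gap in the symmetric subspace is therefore at least $\chi(k+N\tau)$.
In particular, $A$ is surjective for every $\tau$.
The kernel has constant dimension, and its projector $P(\tau)$ is smooth.

\textit{Step 2: Gap on a connected graph.}
Let $h_{ij}$ denote the bracket in Eq.~\eqref{ramp}.
The sum $\sum_{i<j}h_{ij}$ commutes with permutations.
On the complement of the symmetric subspace it is at least $\sum_{i<j}(1-\mathsf S_{ij})\ge1$, because the sum of all transpositions has integer eigenvalues.
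With Eq.~\eqref{gap}, this gives $\sum_{i<j}h_{ij}\ge1-P$.

Choose a spanning tree with couplings at least $J_{\min}$, and set $E=\sum_{e\in{\rm tree}}\bra fh_e\ket f$.
If a permutation $\pi$ is a product of tree swaps that uses each edge at most twice, then
\[
 \|(\pi-1)f\|\le2\sum_e\|(1-\mathsf S_e)f\|\le2\sqrt{2NE}.
\]
The swap $\mathsf S_{ij}$ has this form, as does a permutation that carries the pair $(i,j)$ onto a tree edge.
Thus $\bra fh_{ij}\ket f\le c_kNE$ for every pair.
Summing over pairs shows that $H(\tau)$ has gap at least $J_{\min}/(c_kN^3)$.

\textit{Step 3: Error at finite duration.}
We adapt the standard integration-by-parts argument \cite{JRS}.
Write $H=\mathsf A^\dagger\mathsf A$, with $\mathsf A$ affine in $\tau$, $\|\mathsf A'\|\le M$, and gap at least $\Delta(\tau)$.
For uniform couplings, $\mathsf A=\sqrt\chi A$ and $M=\sqrt\chi N$.
On a graph, $\mathsf A$ is the column of operators $\sqrt{2J_{ij}}\bra{\omega_\tau}_{ij}$ and $\sqrt{J_{ij}/2}\,(1-\mathsf S_{ij})$, so $M^2=2\sum_{i<j}J_{ij}$ suffices.

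Let $\Phi(\tau)$ be one of the dark states, with $P\Phi'=0$.
Differentiating $\mathsf A\Phi=0$ and $\mathsf AP=0$ gives
\[
 \|\Phi'\|,\ \|P'\|\le M\Delta^{-1/2},\qquad\|(1-P)\Phi''\|\le2M^2/\Delta.
\]
Set $w=H^{-1}\Phi'$, where $H^{-1}$ vanishes on the kernel.
Then $\|w\|\le M\Delta^{-3/2}$ and $\|\mathsf Aw\|\le M/\Delta$.
Differentiating $Hw=\Phi'$ and $Pw=0$ gives
\[
 w'=H^{-1}\Phi''-H^{-1}(\mathsf A')^\dagger\mathsf Aw-H^{-1}\mathsf A^\dagger\mathsf A'w-P'w,
 \qquad\|w'\|\le5M^2/\Delta^2.
\]
The ramp propagator satisfies $\frac d{dt}[U^\dagger(\Phi+i\dot\tau w)]=iU^\dagger\frac d{dt}(\dot\tau w)$.
Hence
\begin{equation}
 \delta\equiv\|U(T)\Phi(0)-\Phi(1)\|\le\|\dot\tau w\|_{t=0}+\|\dot\tau w\|_{t=T}
 +\int_0^T\bigl(|\ddot\tau|\,\|w\|+\dot\tau^2\|w'\|\bigr)dt.
\end{equation}

For uniform couplings, choose $k+N\tau(t)=ke^{Lt/T}$ with $L=\ln(1+N/k)$, and use Eq.~\eqref{gap}.
The boundary terms total at most $2L/(\chi T)$.
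The two integrals are at most $2L/(\chi T)$ and $5L^2/(\chi T)$.
Therefore
\begin{equation}
 \delta\le\frac{L(5L+4)}{\chi T}.
\end{equation}
On a connected graph, the linear ramp gives $\delta\le(2M\Delta^{-3/2}+5M^2\Delta^{-2})/T$ with $\Delta=J_{\min}/(c_kN^3)$.
For bounded couplings and fixed $J_{\min}$, a duration polynomial in $N$ and $1/\delta$ is sufficient.

\end{document}
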